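\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bd}{\partial}
\newcommand{\ab}{\mathrm{ab}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Ribbon disk groups of a hyperbolic knot]{Infinitely many ribbon disk groups for one hyperbolic knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single hyperbolic knot in $S^3$ can bound infinitely many ribbon disks whose exteriors have pairwise non-isomorphic fundamental groups. The groups are already distinguished by their profinite completions, although they all have the same Alexander module. The knot can be chosen to have genus one, or to have trivial Alexander polynomial, or to be $S$-equivalent to any given ribbon knot with non-trivial Alexander polynomial. It follows that the finiteness theorem of Agol and Liu for epimorphisms between knot groups fails when the targets are allowed to be groups of ribbon $2$-knots. We also show that for every non-trivial knot there is a hyperbolic knot which is joined to it by ribbon concordances having infinitely many different groups.
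\end{abstract}

\maketitle

\section{Introduction}

All manifolds and embeddings are smooth, and knots and surfaces are oriented. The exterior of a knot or link $K$ in $S^3$ is written $E(K)$ and its group is written $\pi(K)$. A \textit{concordance from $K'$ to $K$} is an annulus in $S^3\times[0,1]$ with $K'$ at level $1$ and $K$ at level $0$. It is \textit{ribbon} if the height function on it is a Morse function without local maxima. A \textit{ribbon disk} is a properly embedded disk in $B^4$ on which the radius is a Morse function without local maxima. The \textit{group} $G(C)$ of a disk or concordance $C$ is the fundamental group of its exterior. If $C$ is ribbon, then the group of its upper boundary knot maps onto $G(C)$ \cite{Gordon}. We write $A\cup C$ for the result of stacking a concordance $A$ on top of $C$.

Several theorems say that there is only a finite amount of room below a given knot. Agol and Liu \cite{Agol-Liu} proved Simon's conjecture that a knot group maps onto only finitely many knot groups. Baldwin, Hanselman, and Sivek \cite{BHS} proved that a knot is ribbon concordant to only finitely many fibered knots, and Agol and Ren \cite{Agol-Ren} proved that a fibered knot is ribbon concordant to only finitely many knots.

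It is natural to ask for the corresponding statement about the disks and concordances themselves. Does a given knot have only finitely many ribbon disk groups? If not, is this at least true for hyperbolic knots? For arbitrary slice disks the question is uninteresting, because one can take connected sums with $2$-knots. For ribbon disks that device is not available, since all the groups must be quotients of one knot group.

Knots with infinitely many ribbon disks are known. Juh\'asz and Zemke \cite{Juhasz-Zemke} distinguished deform-spun disks for connected sums, and Meier and Zupan \cite{Meier-Zupan} found infinitely many ribbon disks for generalized square knots; see also Meier and Miller \cite{Meier-Miller}. The families in \cite{Juhasz-Zemke} and \cite{Meier-Zupan} have composite boundary, and the disks in each of them have diffeomorphic exteriors. We know of no earlier example, hyperbolic or not, in which infinitely many groups occur.

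The answer to both questions is no, and it remains no when the genus and the Seifert form are prescribed. Following Myers \cite{Myers17}, call Seifert surfaces $F'$ and $F$ \textit{concordant} if they are the two ends of a copy of $F\times[0,1]$ embedded in $S^3\times[0,1]$. Concordant Seifert surfaces have the same genus and the same Seifert matrix \cite[\S1]{Myers17}.

\begin{thm}\label{main}
Let $F$ be a Seifert surface for a knot $K$. Let $C$ be a ribbon disk for $K$ or a ribbon concordance from $K$ to some knot. Suppose that $G(C)$ has a non-cyclic finite quotient. Then there are a knot $K'$, a Seifert surface $F'$ for $K'$, and ribbon concordances $A_1,A_2,\ldots$ from $K'$ to $K$ such that
\begin{enumerate}
\item[(a)] $K'$ is hyperbolic,
\item[(b)] each $A_n$ extends to a concordance from $F'$ to $F$,
\item[(c)] each $A_n\cup C$ has the same Alexander module as $C$, and
\item[(d)] the groups $G(A_n\cup C)$ have pairwise non-isomorphic profinite completions.
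\end{enumerate}
\end{thm}

\begin{cor}\label{disks}
There are hyperbolic knots which bound infinitely many ribbon disks with pairwise non-isomorphic groups, and hence with pairwise non-homeomorphic exteriors. There is such a knot of genus one, there is one with trivial Alexander polynomial, and there is one which is $S$-equivalent to any given ribbon knot with non-trivial Alexander polynomial.
\end{cor}

\begin{cor}\label{conc}
For every non-trivial knot $K$ there is a hyperbolic knot $K'$ which has infinitely many ribbon concordances to $K$ with pairwise non-isomorphic groups.
\end{cor}

\begin{cor}\label{twoknots}
There is a hyperbolic knot of genus one whose group maps onto the groups of ribbon $2$-knots of infinitely many isomorphism types.
\end{cor}

The disks are told apart by the torsion in the homology of covering spaces of a fixed degree. Section 2 introduces this invariant. Section 3 constructs one knot for which it is unbounded. We start from Zeeman's twist-spun disks \cite{Zeeman} for the square knot, which all have the same exterior, and attach a band that records the number of twists. Section 4 transfers this example to an arbitrary Seifert surface. Section 5 makes the knot hyperbolic by inserting the tangles of Myers \cite{Myers17} and of Cochran and Orr \cite{Cochran-Orr} into the bands of the surface. What we need to check there is that the insertion is a ribbon concordance whose group retracts onto the original knot group. Earlier constructions of hyperbolic knots lying over a given knot are due to Kawauchi \cite{Kawauchi} and to Silver and Whitten \cite{Silver-Whitten}. Section 6 completes the proofs.

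\section{Preliminaries}

Let $G$ be a finitely generated group and let $k\geq1$. Define $T_k(G)$ to be the largest order of a torsion element in any of the groups $H^{\ab}$, where $H$ ranges over the subgroups of $G$ of index at most $k$. There are finitely many such subgroups and they are finitely generated, so $T_k(G)$ is finite.

\begin{lem}\label{T}
The number $T_k(G)$ depends only on the profinite completion of $G$. If a finitely generated group $G'$ has a subgroup of index $d$ which retracts onto a copy of $G$, then $T_{dk}(G')\geq T_k(G)$.
\end{lem}

\begin{proof}
Taking closures gives an index-preserving bijection from the finite index subgroups of $G$ to the open subgroups of $\widehat G$. The topological abelianization of the closure of $H$ is the profinite completion of $H^{\ab}$, and this has the same torsion subgroup as $H^{\ab}$. This proves the first statement.

Let $r:G^*\to G$ be a retraction, where $G^*$ has index $d$ in $G'$. If $H$ has index at most $k$ in $G$, then $r^{-1}(H)$ has index at most $dk$ in $G'$ and retracts onto $H$. Thus $H^{\ab}$ is a direct summand of $r^{-1}(H)^{\ab}$.
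\end{proof}

Given elements $c\in G_0$ and $t\in H$, we write $G_0*_{c=t}H$ for the quotient of $G_0*H$ by the relation $c=t$. Call $c$ \textit{virtually primitive} in $G_0$ if there are a finite index subgroup $G_0^*$ containing $c$ and a homomorphism $\beta:G_0^*\to\Z$ with $\beta(c)=1$.

\begin{lem}\label{retract}
Let $c$, $G_0^*$, and $\beta$ be as above, and let $d=[G_0:G_0^*]$. Suppose that there is a homomorphism $\alpha:H\to\Z$ with $\alpha(t)=1$. Then $G=G_0*_{c=t}H$ has a subgroup of index $d$ which retracts onto $H$.
\end{lem}

\begin{proof}
Realize $G$ as the fundamental group of a space obtained by joining complexes $X_0$ and $X_H$ with an annulus attached along $c$ and $t$. Let $p:G\to G_0$ be the identity on $G_0$ and send $h\in H$ to $c^{\alpha(h)}$. Consider the $d$-fold covering space corresponding to $G^*=p^{-1}(G_0^*)$.

The preimage of $X_0$ is the connected cover with group $G_0^*$. In it the loop $c$ is covered by loops $c_0,\ldots,c_r$ of degrees $d_0,\ldots,d_r$, where $c_0=c$ and $d_0=1$. Since $p(H)=p(\langle t\rangle)$, the components of the preimage of $X_H$ correspond one-to-one to these loops. The component joined to $c_i$ has group $H_i=\alpha^{-1}(d_i\Z)$ and is attached along $t^{d_i}$. Hence $G^*$ is obtained from the free product of $G_0^*,H_0,\ldots,H_r$ by identifying $c_i$ with the element $t^{d_i}$ of $H_i$ for each $i$.

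Define $G^*\to H$ to be the identity on $H_0=H$, to send $x\in G_0^*$ to $t^{\beta(x)}$, and to send $h\in H_i$ to $t^{\beta(c_i)\alpha(h)/d_i}$ for $i\geq1$. These maps respect the identifications, so they give the required retraction.
\end{proof}

We use the following standard facts without comment. If $A$ is a concordance ending at $K$ and $C$ begins at $K$, then $G(A\cup C)$ is the pushout of $G(A)$ and $G(C)$ over $\pi(K)$. Suppose that a knot is obtained by fusing $K$ to a split unknot along a band. Then there is a ribbon concordance from this knot to $K$ with group
\[
\bigl(\pi(K)*\langle y\rangle\bigr)\big/\langle\!\langle\, y=g^{-1}tg\,\rangle\!\rangle ,
\]
where $t$ and $y$ are meridians of the two components and $g$ is the word read by the core of the band. Every $g\in\pi(K)*\langle y\rangle$ arises from some band. See \cite{Gordon}.

\section{Twisting a ribbon disk}

\begin{lem}\label{R}
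There is a knot $R$ with ribbon disks $D_1,D_2,\ldots$ such that $T_{72}(G(D_n))\to\infty$ as $n\to\infty$.
\end{lem}

\begin{proof}
Let $B=\langle s,t\mid sts=tst\rangle$ be the trefoil group, with meridian $t$. The square knot $Q$ has group $B*_{\langle t\rangle}\overline B$, where $\overline B$ is a second copy of $B$. The standard ribbon disk $\Delta$ for $Q$ has group $B$. The map $\pi(Q)\to G(\Delta)$ is the identity on $B$ and sends the copy $\overline x\in\overline B$ of $x\in B$ to $x$.

Take a collar $S^2\times[0,1]$ of the connected sum sphere which meets $Q$ in the two polar arcs. Rotate $S^2\times\{r\}$ about the polar axis through the angle $2\pi r$. This defines a diffeomorphism of $(S^3,Q)$ which is isotopic to the identity as a diffeomorphism of $S^3$. On $\pi(Q)$ it fixes $B$ and conjugates $\overline B$ by $t^{\pm1}$. Stack the trace of such an isotopy for a suitable power of this diffeomorphism on top of $\Delta$. The result is a ribbon disk $\Delta_n$ for $Q$ with group $B$, for which $\pi(Q)\to B$ is the identity on $B$ and sends $\overline x$ to $t^{-6n}xt^{6n}$.

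Let $b=tst$. Let $R$ be obtained by fusing $Q$ to a split unknot with meridian $y$, along a band which reads the word
\[
g=b^{-1}\,\overline b\;t^2y^{-1}t^{-1}.
\]
The knot $R$ does not depend on $n$. Let $D_n$ be the resulting concordance from $R$ to $Q$, capped off with $\Delta_n$. Put $e=yt^{-1}$. Then
\[
G(D_n)=\bigl(B*\langle e\rangle\bigr)\big/\langle\!\langle\, e=g_n^{-1}tg_nt^{-1}\,\rangle\!\rangle,
\]
where
\[
g_n=w_n\,te^{-1}t^{-1},\qquad w_n=b^{-1}t^{-6n}b\,t^{6n}.
\]

Let $\Gamma=SL_2(\Z/6)/\{\pm I\}$, a group of order $72$. There is an epimorphism $B\to PSL_2(\Z)$ with
\[
t\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
s\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Reduction modulo $6$ gives an epimorphism $B\to\Gamma$. Call its kernel $L$. The image of $t$ has order $6$, so $w_n\in L$. Sending $e$ to $1$ therefore extends this map to an epimorphism $G(D_n)\to\Gamma$. Call its kernel $L_n$.

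We compute $L_n^{\ab}$ as a left $\Z\Gamma$-module, with $\Gamma$ acting by conjugation. The kernel of $B*\langle e\rangle\to\Gamma$ has abelianization $L^{\ab}\oplus\Z\Gamma e$. Let $z\in L^{\ab}$ be the class of $t^6$, and note that $tz=z$. Square brackets denote classes in the abelianization. We have
\[
[w_n]=n(z-b^{-1}z),\qquad [g_n]=[w_n]-te,\qquad [g_n^{-1}tg_nt^{-1}]=(t-1)[g_n].
\]
It follows that
\[
L_n^{\ab}=\bigl(L^{\ab}\oplus\Z\Gamma e\bigr)\big/\Z\Gamma r_n,
\qquad r_n=\Phi\,e+n(t-1)b^{-1}z,
\]
where $\Phi=t^2-t+1$.

Let $\Psi=t^4+t^3-t-1$, so that $\Psi\Phi=t^6-1$ as polynomials. The ring $\Z\Gamma$ is a free right module over $\Z[t]/(t^6-1)$, so the left annihilator of $\Phi$ in $\Z\Gamma$ is $\Z\Gamma\Psi$. Put
\[
u=\Psi(t-1)b^{-1}z=(t^5-t^3-t^2+1)\,b^{-1}z\in L^{\ab}.
\]
Then $\Psi r_n=nu$ and
\begin{equation}\label{meet}
L^{\ab}\cap\Z\Gamma r_n=n\,\Z\Gamma u .
\end{equation}

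We claim that $u$ has infinite order in $L^{\ab}$. The group $L$ maps onto the principal congruence subgroup of level $6$ in $PSL_2(\Z)$. This is the fundamental group of a surface with twelve punctures, indexed by the cosets $\Gamma/\langle t\rangle$. For $q\in\Gamma$ the class $qz$ maps to the loop around the puncture $q\langle t\rangle$. The first homology of the surface is free abelian, and the only relations among the twelve loops are the multiples of their sum. The matrix of $t^jb^{-1}$ has first column $(j,1)^{\mathsf T}$, so the six cosets $t^jb^{-1}\langle t\rangle$ with $0\leq j\leq5$ are distinct. Thus $u$ maps to a combination of exactly four of the twelve loops, with coefficients $\pm1$. This proves the claim.

Choose a homomorphism $\lambda:L^{\ab}\to\Z$ with $\lambda(u)\neq0$. Since $nu=\Psi r_n$, the image of $u$ in $L_n^{\ab}$ has some finite order $j$. By \eqref{meet} we have $ju\in nL^{\ab}$, so $n$ divides $j\lambda(u)$. Hence
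\[
T_{72}(G(D_n))\geq j\geq n/|\lambda(u)|.\qedhere
\]
\end{proof}

\section{Tying the disks into a Seifert surface}

Let $F$ be a Seifert surface for $K$, and let $c$ be a simple closed curve in $S^3-F$ which is unknotted in $S^3$. Then $E(c)$ is a solid torus containing $F$. Given a knot $J$, identify $E(c)$ with a tubular neighborhood of $J$, using the zero framing. The images of $K$ and $F$ are denoted $K(c,J)$ and $F(c,J)$. The exterior of $J$ lies in the complement of $F(c,J)$, and its meridian is identified with the longitude of $c$.

Every free homotopy class of loops in $S^3-F$ contains an unknot. Indeed, $F$ can be shrunk into a small neighborhood of a graph, so the crossing changes which unknot a given curve can be made along arcs that miss $F$.

\begin{lem}\label{sat}
Let $C$ be a ribbon disk for $K$ or a ribbon concordance from $K$ to some knot. Let $D$ be a ribbon disk for $J$, and let $t\in G(D)$ be the meridian. Then there is a concordance from $F(c,J)$ to $F$ whose boundary contains a ribbon concordance $A$ from $K(c,J)$ to $K$ with
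\[
G(A\cup C)=G(C)*_{c=t}G(D).
\]
Every element of the image of $G(D)$ is represented by a loop in $S^3-F(c,J)$.
\end{lem}

\begin{proof}
Remove a small ball about a minimum of $D$ to obtain a ribbon concordance from $J$ to the unknot. Its exterior $Y_D$ has group $G(D)$. Identify its tubular neighborhood with $E(c)\times[0,1]$, using the zero framing. The image of $F\times[0,1]$ is a concordance from $F(c,J)$ to $F$. Let $A$ be the image of $K\times[0,1]$.

We may assume that the concordance from $J$ to the unknot is a product near some vertical arc, and that $K$ consists of parallel strands outside the corresponding part of $E(c)$. The critical points of $A$ are then parallel copies of those of that concordance, so $A$ is ribbon.

The exterior of $A$ is the union of $E(K\cup c)\times[0,1]$ and $Y_D$ along $T^2\times[0,1]$. The longitude of $c$ is identified with $t$. The meridian of $c$ is identified with the longitude of $J$, which is trivial in $G(D)$. Killing the meridian of $c$ in $\pi(K\cup c)$ gives $\pi(K)$. Therefore $G(A)=\pi(K)*_{c=t}G(D)$, and the formula follows. The last statement holds because $\pi(J)$ maps onto $G(D)$ and $E(J)$ misses $F(c,J)$.
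\end{proof}

To use Lemma \ref{retract} we need a virtually primitive curve. A given ribbon disk group need not contain one in the complement of $F$, so we first create one.

\begin{lem}\label{prim}
Let $F$, $K$, and $C$ be as in Theorem \ref{main}. There is a Seifert surface $F_1$ for a knot $K_1$, and a concordance from $F_1$ to $F$ which restricts to a ribbon concordance $A$ from $K_1$ to $K$, such that some unknot $c_1$ in $S^3-F_1$ is virtually primitive in $G(A\cup C)$.
\end{lem}

\begin{proof}
Let $\Theta$ be a non-cyclic finite quotient of $G(C)$. It is also a quotient of $\pi(K)$. Killing all loops in $S^3-F$ reduces $\pi(K)$ to $\Z$, so some such loop $c$ has order $k\geq2$ in $\Theta$. We may take $c$ to be an unknot.

Apply Lemma \ref{sat} with $J=Q\#Q$ and $D=\Delta\natural\Delta$, where $Q$ and $\Delta$ are as in Section 3. Let $F_1=F(c,J)$. Then $G(D)=B*_{\langle t\rangle}B$. Let $s_1$ and $s_2$ be the copies of $s$ in the two factors. The matrices in Section 3 define a homomorphism from $B$ to $\Lambda=SL_2(\Z/k)$. Under it $t$ has order $k$ and $s\notin\langle t\rangle$. We thus obtain a homomorphism
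\[
f:G(A\cup C)=G(C)*_{c=t}\bigl(B*_{\langle t\rangle}B\bigr)\longrightarrow
V=\Theta*_{\Z/k}\Lambda*_{\Z/k}\Lambda .
\]
By the normal form theorem $f(s_1s_2)$ has infinite order.

The group $V$ is an amalgam of finite groups, so it has a finitely generated free subgroup $V_0$ of finite index \cite{Serre}. Choose $N\geq1$ so that $x=f((s_1s_2)^N)$ lies in $V_0$. By M.~Hall's theorem \cite{Hall,Burns}, $\langle x\rangle$ is a free factor of some finite index subgroup $V_1$ of $V_0$. Hence there is a homomorphism $V_1\to\Z$ taking $x$ to $1$. Pulling back by $f$ shows that $(s_1s_2)^N$ is virtually primitive. By Lemma \ref{sat} it is represented by a loop in $S^3-F_1$, and we let $c_1$ be an unknot in its free homotopy class.
\end{proof}

\begin{lem}\label{family}
Let $F$, $K$, and $C$ be as in Theorem \ref{main}. There are a Seifert surface $F_2$ for a knot $K_2$, an integer $k$, and ribbon concordances $B_1,B_2,\ldots$ from $K_2$ to $K$ such that each $B_n$ extends to a concordance from $F_2$ to $F$ and $T_k(G(B_n\cup C))\to\infty$.
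\end{lem}

\begin{proof}
Take $F_1$, $A$, and $c_1$ from Lemma \ref{prim}, and take $R$ and $D_n$ from Lemma \ref{R}. Let $F_2=F_1(c_1,R)$. Apply Lemma \ref{sat} to $A\cup C$ and $D_n$, and let $B_n$ be the resulting concordance stacked on top of $A$. Then
\[
G(B_n\cup C)=G(A\cup C)*_{c_1=t}G(D_n).
\]
By Lemma \ref{retract} this group has a subgroup of index $d$ which retracts onto $G(D_n)$, where $d$ does not depend on $n$. By Lemmas \ref{T} and \ref{R} we may take $k=72d$.
\end{proof}

\section{Making the knot hyperbolic}

An \textit{$m$-tangle} is a union $\tau$ of $m$ disjoint properly embedded arcs in a $3$-ball. It is \textit{excellent} if its exterior $E(\tau)$ is irreducible, boundary-irreducible, anannular, and atoroidal, and is not a ball. It is a \textit{boundary tangle} if its arcs $\tau_i$ cobound disjoint orientable surfaces $S_i$ with disjoint arcs $\sigma_i$ in the boundary of the ball.

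When the ball is given as $D^2\times[0,1]$, a tangle of the form $\{\text{points}\}\times[0,1]$ is called \textit{vertical}. If every arc of $\tau$ joins the top of the ball to the bottom, then $\delta(\tau)$ denotes the union of $\tau$ and its mirror image in $D^2\times[-1,0]$. For $m\geq2$, if $\tau$ is excellent then so is $\delta(\tau)$, by the gluing lemma of \cite[\S2]{Myers93}; see also \cite[Lemma 2.1]{Myers17}.

We quote two results. The first is what is established in Section 3 and in the proof of Lemma 4.1 of \cite{Myers17}.

\begin{lem}[Myers]\label{myers}
Let $F$ be a Seifert surface which is not a disk. Then $F$ is a band neighborhood of a wedge of circles $W$ with the following property. There are two disjoint balls, each meeting $W$ in a vertical tangle of at least two arcs and meeting $F$ in bands along these arcs. If the two tangles are replaced by excellent tangles whose arcs have the same endpoints, and the bands are replaced by bands along the new arcs, then the boundary of the resulting Seifert surface is a hyperbolic knot.
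\end{lem}

The second is \cite[Lemma 7.3]{Cochran-Orr}. An explicit construction is given in \cite[Lemma 6.3]{Myers17}.

\begin{lem}[Cochran--Orr]\label{CO}
For every $m\geq2$ there is an excellent boundary $m$-tangle.
\end{lem}

\begin{lem}\label{hyp}
Let $F$ be a Seifert surface for $K$ which is not a disk. There is a Seifert surface $F'$ for a hyperbolic knot $K'$, and a concordance from $F'$ to $F$ which restricts to a ribbon concordance $A$ from $K'$ to $K$, such that $G(A)$ retracts onto $\pi(K)$.
\end{lem}

\begin{proof}
Let $\tau$ be an excellent boundary $m$-tangle. Pushing the arcs $\sigma_i$ into the ball gives a trivial tangle $\varepsilon$, together with disjoint disks $S_i^*$ joining its arcs to the $\sigma_i$. Identify the ball with $D^2\times[0,1]$ so that $\varepsilon$ is vertical. We may assume that $\tau$ agrees with $\varepsilon$ near the boundary of the ball.

Choose a homeomorphism $h:\bd E(\tau)\to\bd E(\varepsilon)$ which is the identity on the boundary of the ball and carries $S_i\cap\bd E(\tau)$ to $S_i^*\cap\bd E(\varepsilon)$. The surfaces $S_i$ define a map from $E(\tau)$ to a wedge of $m$ circles. The disks $S_i^*$ define a homotopy equivalence from the handlebody $E(\varepsilon)$ to the same wedge. On the boundaries these maps correspond under $h$, up to homotopy. By the homotopy extension property $h$ extends to a map $\gamma:E(\tau)\to E(\varepsilon)$. Given bands along $\varepsilon$, use $h$ to transport their framings to $\tau$.

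Now spin the ball through half a turn about $D^2\times\{0\}$. This gives $D^2\times H$, where $H$ is the half-disk with polar coordinates $0\leq\rho\leq1$ and $0\leq\theta\leq\pi$. Regard $H$ as a square whose top edge is the diameter and whose other three edges form the semicircle. The tangle $\tau$ sweeps out a concordance from $\delta(\tau)$ to the vertical tangle which is a product along the sides of the ball. The tangle $\varepsilon$ sweeps out the product concordance.

Away from the semicircle we may use $-\rho\sin\theta$ as the height function. Near the semicircle the swept surfaces are of the form $\{\text{points}\}\times H$ and have no critical points. Assume that $\rho$ is a Morse function on $\tau$. The critical points of the height function then occur where $\theta=\pi/2$ and $\rho|_\tau$ is critical. At each of them the height has a minimum in the $\theta$ direction, so none of them is a local maximum. The same applies to the arcs which form the edges of the bands along $\tau$.

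Do this in both of the balls of Lemma \ref{myers}, spinning the bands along with the arcs, and take the product concordance elsewhere. We obtain a concordance from a Seifert surface $F'$ to $F$. The knot $K'=\bd F'$ is hyperbolic by Lemma \ref{myers}, and the concordance $A$ from $K'$ to $K$ is ribbon by the previous paragraph.

It remains to construct the retraction. Let $M$ be the exterior of $F$ in $S^3$, and let $Z$ be the exterior of the concordance of surfaces. Since $\gamma$ is the identity on $D^2\times\{0\}$, it can be spun as well. Extending the two spun maps by the identity gives a map $Z\to M\times[0,1]$. Because $\gamma$ restricts to $h$, this map is the identity at level $0$ and is a homeomorphism on the frontier of the neighborhood of the concordance. By the choice of framings it respects the identifications of the two sides of this frontier with $F\times[0,1]$.

The exterior of $A$ is obtained from $Z$ by gluing these two sides together, and $E(K)\times[0,1]$ is obtained from $M\times[0,1]$ in the same way. We therefore get a map from the exterior of $A$ to $E(K)\times[0,1]$ which is the identity at level $0$. Composing it with the projection to $E(K)$ gives the retraction.
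\end{proof}

\section{Putting the pieces together}

\begin{proof}[Proof of Theorem \ref{main}]
Take $F_2$, $K_2$, $k$, and $B_n$ from Lemma \ref{family}. The group $\pi(K)$ has a non-cyclic quotient, so $F$ is not a disk, and hence neither is $F_2$. Apply Lemma \ref{hyp} to $F_2$ to obtain $F'$, $K'$, and a ribbon concordance $A$ from $K'$ to $K_2$. Let $A_n=A\cup B_n$. Then (a) and (b) hold.

For (c), let $Z_n$ be the exterior of the concordance from $F'$ to $F$, and let $M$ be the exterior of $F$. By the Mayer--Vietoris sequence the inclusion $M\to Z_n$ is a homology equivalence. The infinite cyclic cover of the exterior of $A_n$ is a union of copies of $Z_n$ glued along copies of $F\times[0,1]$. The infinite cyclic cover of $E(K)$ is the corresponding union of copies of $M$ glued along copies of $F$. Thus the inclusion of the second cover in the first is a homology equivalence, and (c) follows by excision.

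For (d), recall that $G(A_n\cup C)$ is the pushout of $G(A)$ and $G(B_n\cup C)$ over $\pi(K_2)$. The retraction $G(A)\to\pi(K_2)$ therefore induces a retraction of $G(A_n\cup C)$ onto $G(B_n\cup C)$. By Lemma \ref{T},
\[
T_k(G(A_n\cup C))\geq T_k(G(B_n\cup C))\longrightarrow\infty .
\]
Pass to a subsequence on which these finite numbers are distinct. By Lemma \ref{T} the corresponding profinite completions are pairwise non-isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{disks}]
Let $K$ be a ribbon knot with non-trivial Alexander polynomial, and let $C$ be any ribbon disk for it. The Alexander polynomial of $K$ is $p(t)p(t^{-1})$ up to a unit, where $p$ is the order of the Alexander module of $C$. So this module is non-zero and $G(C)/G(C)''$ is non-abelian. Finitely generated metabelian groups are residually finite \cite{PHall}, so $G(C)$ has a non-abelian finite quotient. Theorem \ref{main} now gives a hyperbolic knot which is $S$-equivalent to $K$ and bounds the ribbon disks $A_n\cup C$. Taking $K$ to be the stevedore's knot and $F$ to be a genus one Seifert surface gives an example of genus one.

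Next let $J$ be a non-trivial knot with trivial Alexander polynomial, and let $K$ be the sum of $J$ and its reversed mirror image. The standard ribbon disk for $K$ has group $\pi(J)$. This group is non-abelian and residually finite \cite{Hempel}, so Theorem \ref{main} applies. It gives an example with trivial Alexander polynomial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conc}]
Apply Theorem \ref{main} to the product concordance $C=K\times[0,1]$. Its group $\pi(K)$ is non-abelian and residually finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twoknots}]
Let $K'$ be the genus one knot of Corollary \ref{disks}. The double of a ribbon disk $D$ for $K'$ is a ribbon $2$-knot. Its group is the pushout of two copies of the epimorphism $\pi(K')\to G(D)$, and so it is isomorphic to $G(D)$.
\end{proof}

The disks in Corollary \ref{disks} cannot be made equivalent by local knotting. If $S$ is any $2$-knot, then $G(D\#S)$ is the amalgam of $G(D)$ and the group of $S$ along a meridian, and the image of $\pi(K')$ in it is $G(D)$. Hence two of these disks remain inequivalent under homeomorphisms of $B^4$ after arbitrary $2$-knots have been added to them.

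The knots constructed here have Seifert surfaces with hyperbolic exteriors, and the method gives no control over fiberedness. We do not know whether a fibered hyperbolic knot can have infinitely many ribbon disk groups.

\end{document}
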